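# Exact Final State and Crossover Law of Multiple Invasion Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiple invasion model of Araújo, Andrade and Herrmann, in which each generation re-invades the previous cluster with fresh disorder. We prove that, on every finite graph, the final cluster has exactly the law of the optimal path in strong disorder. On the square and triangular lattices we determine the mass at every generation $G$ up to logarithmic factors. It is $G$ times the mass of a critical cluster of size $r$, where $r$ is the scale at which the final path occupies $G$ boxes. The fractal dimension therefore keeps its percolation value for every fixed $G$, contrary to the continuous variation inferred from simulations. When the percolation dimension $d_1$ and the path dimension $d_{opt}$ exist, the mass decays as $G^{-\beta}$ with $\beta=d_1/d_{opt}-1$ and saturates after $L^{z}$ generations with $z=d_{opt}$.

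## I. Introduction

A fluid that dissolves or melts its way through a disordered solid leaves a channel which, after it consolidates, offers the easiest route to the next injection. Ore veins and volcanic conduits can be shaped by many such cycles. One cycle is described by invasion percolation [1], and repeated cycles with freezing and thawing were simulated in Ref. [2].

Araújo, Andrade and Herrmann [3] introduced a model in which every invasion is confined to the preceding cluster. From square lattices of size $L\le1024$ they concluded that the fractal dimension decreases continuously with the generation number $G$, from $1.887$ to $1.217$. The last value agrees with that of the optimal path in strong disorder [4]. They also fitted a power-law decay of the mass with exponent $\beta\approx0.6$, and deduced from it a saturation time $L^z$ with $z=1.13$. To our knowledge these estimates remain the best results on the model.

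More is known about a single invasion. Its decomposition into ponds and outlets has been analyzed on trees [5] and in the plane [6], and the planar minimal spanning tree has a scaling limit [7]. The crossover from red bonds to the optimal path under dilution was studied numerically in Ref. [8]. The observation that weights inside a percolation cluster remain independent given the cluster underlies the cycle-breaking method of Ref. [9].

Here we apply that observation pond by pond, which allows all generations to be built from one field of random numbers. This identifies the final cluster exactly and leads to a law for the entire crossover, with no scaling assumption. Section II defines the model and states the results, and Sec. III identifies the final cluster. In Sec. IV we count the outlets, and in Sec. V we obtain the mass and the exponents. Section VI concludes. The percolation estimates are proved in the Appendix.

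## II. Model

We consider the principal case of Ref. [3], $p^*=1$, in which sites outside the previous cluster cannot be entered. Let $H$ be a finite connected graph with two non-adjacent terminals, a source and a sink. The other vertices are called sites. Each site carries an independent uniform number $p_x\in[0,1]$, which we replace by the exponential *lifetime* $T_x=-\ln p_x$.

An invasion starts at the source, repeatedly adds the perimeter site of largest lifetime, and stops when it adds a neighbor of the sink. Let $C_0$ be the set of all sites. Let $C_G$ be the set invaded when this procedure is run on $C_{G-1}$ with fresh lifetimes. The mass is $M_G=|C_G|$, and $G_s$ is the first generation after which the cluster never changes.

The *optimal path* [4] is obtained by examining the sites in order of increasing lifetime and deleting each one unless this would disconnect the terminals. What remains is a chordless path $\gamma$ with sites $\gamma_1,\dots,\gamma_n$.

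**Theorem 1.** *On every such graph, the clusters $C_G$ and the optimal path $\gamma$ can be constructed together so that $C_1\supset C_2\supset\dots\supset\gamma$ and, almost surely, $C_G=\gamma$ for large $G$. In particular, the final cluster has exactly the law of the optimal path.*

In the lattice model, $H$ is the box $\Lambda_L=\{|x|\le L\}$ of the square or triangular lattice. We use the maximum norm and draw the triangular lattice as a square lattice with diagonals. The source is joined to the center and the sink to all boundary sites.

Let $\pi_1(r)$ be the critical probability of an open arm from a site to distance $r$. Then $m(r)=r^2\pi_1(r)$ is the typical mass of a critical cluster of size $r$. For $r$ a power of two, let $\mathcal N(r)$ be the number of boxes of the grid of mesh $r$ that the final cluster meets.

Put $\ell=(\ln L)^2$, with $L$ large. We write $X\preceq Y$ if $X\le \ell^CY$ for a constant $C$, and $X\doteq Y$ if also $Y\preceq X$. The symbol $\asymp$ denotes equality up to constant factors. An event has *overwhelming probability* if its complement has probability $O(L^{-\lambda})$ for every $\lambda$.

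**Theorem 2.** *On the square and triangular lattices the following holds with overwhelming probability. For all $G$ and all powers of two $r\le L$,*

$$M_G\doteq G\,m(r)\qquad\text{whenever}\qquad \mathcal N(r)/16\le G\le16\,\mathcal N(r).\tag{1}$$

*Moreover, $G_s\doteq n$, where $n$ is the mass of the final cluster.*

Every $G\le n$ is covered by Eq. (1). Indeed, $\mathcal N(1)=n$, doubling $r$ lowers $\mathcal N$ by a factor of at most four, and $\mathcal N\le16$ at the largest $r$.

## III. Final Cluster

Given a chordless path $\gamma$ between the terminals, a *bypass* of $\gamma_k$ is a path from an earlier to a later vertex of $\gamma$ whose interior avoids $\gamma$. The terminals are allowed as endpoints. Define the *activation time* $a_k$ as the maximum, over all bypasses of $\gamma_k$, of the smallest lifetime in the interior. Set $a_k=0$ if there is no bypass.

**Lemma 1.** *A chordless path $\gamma$ is optimal if and only if $T_{\gamma_k}>a_k$ for all $k$. Hence, given the optimal path and the lifetimes off it, the variables $T_{\gamma_k}-a_k$ are independent unit exponentials.*

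*Proof.* As long as $\gamma$ is intact, every examined site off $\gamma$ is deleted. So when $\gamma_k$ is examined, it is kept exactly when no bypass has all its interior lifetimes above $T_{\gamma_k}$. The second statement follows from memorylessness, because the $a_k$ depend only on lifetimes off $\gamma$. ∎

Now run one invasion, with cluster $C$. An invaded site is an *outlet* if its lifetime is smaller than that of every site invaded later. Let $v_1,v_2,\dots$ be the outlets in order, and let $v_0$ be the source. The *pond* $P_j$ consists of the sites invaded strictly between $v_{j-1}$ and $v_j$. We call $s_j=T_{v_j}$ the *level* of $P_j$ and of $v_j$.

The levels increase, and $T>s_j$ on $P_j$. When $v_j$ is invaded, all other perimeter sites have lifetime below $s_j$, so they are never invaded. This gives:

**(P)** No edge joins a vertex invaded before $v_j$ to one invaded after $v_j$. Every site outside $C$ that is adjacent to a vertex invaded before $v_j$ has lifetime below $s_j$.

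Thus $C$ is a chain of ponds separated by outlets, and each set $\{v_{j-1}\}\cup P_j$ is connected. Define new lifetimes on $C$ by setting $T'_x=T_x-s_j$ on $P_j$ and giving each outlet an independent unit exponential.

**Lemma 2.** *Given the ponds, outlets and levels, the $T'_x$ are independent unit exponentials. The optimal path of $C$ for $T'$ equals the optimal path of $H$ for $T$.*

*Proof.* Fix a possible chain and increasing levels. The conditions $T_{v_j}=s_j$ and $T>s_j$ on $P_j$, together with the inequalities in (P), are necessary for this outcome. They are also sufficient, since they force the invasion to exhaust $P_1$, take $v_1$, exhaust $P_2$, and so on. Each condition restricts a single lifetime, so the first statement follows from memorylessness.

Let $\gamma$ be the optimal path of $C$ for $T$. It runs through the chain in order. Consider a bypass of $\gamma_k$ in $H$ that leaves $C$. Let it start in $\{v_{j-1}\}\cup P_j$, and let $y$ be its first site outside $C$. The bypass cannot cross $v_j$ before reaching $y$, so (P) gives $T_y<s_j\le T_{\gamma_k}$. By Lemma 1, $\gamma$ is also optimal in $H$.

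Within $C$, outlets have no bypass, and every bypass of a site in $P_j$ has its interior in $P_j$. Subtracting $s_j$ throughout $P_j$ therefore preserves the criterion of Lemma 1. ∎

*Proof of Theorem 1.* Use $T^{(1)}=T$ in the first generation and $T^{(g+1)}=(T^{(g)})'$ afterwards. By Lemma 2, given the earlier generations, the lifetimes $T^{(g+1)}$ are independent unit exponentials on $C_g$. The process therefore has the correct law, and every generation has the same optimal path $\gamma$.

Any chordless path between the terminals in the current cluster is, with positive probability, the entire next cluster. Hence the decreasing Markov chain $C_G$ is absorbed at a chordless path. That path contains $\gamma$, so it equals $\gamma$. ∎

## IV. Outlet Distribution

From now on we use this construction on the lattice, with $T$ extended to all lattice sites.

### A. Percolation estimates

A site is *$t$-open* if $T_x>t$ and *$t$-closed* otherwise. This is site percolation with $p=e^{-t}$, which is subcritical for $t>t_c=-\ln p_c$. On the square lattice, closed paths may use diagonals.

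Let $\pi_4(r)$ be the critical probability of four alternating arms to distance $r$, and put $q(r)=r^2\pi_4(r)$. Let $\xi(t)$ be Kesten's characteristic length, capped at $L$. We use the following standard results [10,11].

- **(K1)** There is $\eta>0$ such that $c(b/a)^\eta\le f(b)/f(a)\le(b/a)^2$ for $1\le a\le b$ and $f=m,q$.
- **(K2)** $q(\xi(t))\asymp1/w(t)$, where $w(t)=\min\{1,\max\{|t-t_c|,1/q(L)\}\}$.
- **(K3)** For $j=1,4$ and $a<b\le\xi(t)$, the probability that $j$ arms cross an annulus of radii $a,b$ is at most $C\pi_j(b)/\pi_j(a)$. For $t_c\le t\le t_c+1$, the matching lower bound and the Russo–Seymour–Welsh (RSW) estimates hold up to scale $\xi(t)$.
- **(K4)** An open arm (if $t\ge t_c$) or a closed arm (if $t\le t_c$) reaches distance $r\le10L$ with probability at most $Ce^{-cr/\xi(t)}$.

The Appendix derives the following consequences.

**Lemma 3.** *With overwhelming probability, for all $t\ge0$ and $1\le r\le L$:*

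*(a) Connected subsets of $\Lambda_{4L}$ that are $t$-open with $t\ge t_c$, or $t$-closed with $t\le t_c$, have diameter at most $\ell\xi(t)$.*

*(b) A connected $t$-open subset of $\Lambda_L$ of diameter at most $\ell\xi(t)$ has $\preceq m(\xi(t))$ sites.*

*(c) A box of side $r$ meeting $\Lambda_L$ contains $\preceq q(r)$ sites with four alternating arms to distance $r$ at level $t$.*

*(d) Suppose $r\ge\ell^2$ and a $t$-open path joins $x\in\Lambda_L$ to distance $r$. Then the $t$-open cluster of $x$ contains a cycle and has $\succeq m(r)$ sites within distance $2r$ of $x$.*

By (P), the sites invaded before a first-generation outlet of level at most $t$ are enclosed by a $t$-closed circuit around the center. Part (a) thus gives:

**(E)** For $t\le t_c$, the union of the first-generation ponds and outlets of level at most $t$ has diameter at most $\ell\xi(t)$. If it is not empty, it contains the center.

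### B. Clocks

In generation $g$, the level of the pond or outlet containing $\gamma_k$ is $\Delta_g(k)$, where

$$\Delta_g(k)=\min_{i\ge k}T^{(g)}_{\gamma_i},\qquad t_G(k)=\sum_{g=1}^G\Delta_g(k).$$

Both quantities are nondecreasing in $k$. We call $t_G(k)$ the *clock* of $\gamma_k$.

A site is *marked* if it has been an outlet in some generation up to $G$. Let $V_G$ be the number of marked sites. The site $\gamma_k$ is marked exactly when $T_{\gamma_k}\le t_G(k)$, and $\gamma_n$ is always marked. The clock is constant along any unmarked stretch of $\gamma$.

**Lemma 4.** *If $\gamma_k$ is unmarked, its whole $t_G(k)$-open cluster $K$ is contained in $C_G$.*

*Proof.* We show by induction that $K$ lies in the pond of $\gamma_k$ in every generation $g\le G$. If this holds before generation $g$, then $T^{(g)}=T-t_{g-1}(k)>\Delta_g(k)$ on $K$. The pond of $\gamma_k$ contains no boundary site. By (P), all available sites that are adjacent to it but outside it have $T^{(g)}\le\Delta_g(k)$. Since $K$ is connected, it stays in the pond. ∎

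Define

$$D_G=\sum_{g=2}^G\Delta_g(1),\qquad A_G=\#\{k:a_k\le t_G(k)\}.$$

**Lemma 5.** *With overwhelming probability, for all $G$ and $i$,*

$$\sum_{k\ge i}\big(t_G(i)-a_k\big)^+\le2G+\ell,\tag{2}$$

$$A_GD_G\ge\tfrac12(G-1)-\ell.\tag{3}$$

*Proof.* Condition throughout on $\gamma$ and the lifetimes off it. We claim that, given $\Delta_1,\dots,\Delta_{g-1}$, the variables

$$T^{(g)}_{\gamma_k}-\big(a_k-t_{g-1}(k)\big)^+$$

are independent unit exponentials. For $g=1$ this is Lemma 1. Revealing $\Delta_g$ identifies the outlets and their lifetimes. These sites satisfy $a_k<t_g(k)$ and receive fresh exponentials. About every other site it reveals only that $T^{(g)}_{\gamma_k}>\Delta_g(k)$. Memorylessness gives the claim for $g+1$.

Consequently, $\Delta_g(i)>u$ has conditional probability $e^{-\Phi_{g,i}(u)}$, where

$$\Phi_{g,i}(u)=\sum_{k\ge i}\Big[\big(t_{g-1}(k)+u-a_k\big)^+-\big(t_{g-1}(k)-a_k\big)^+\Big].$$

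For fixed $i$, the variables $\mathcal E_{g,i}=\Phi_{g,i}(\Delta_g(i))$ are therefore independent unit exponentials.

Let $S_N$ be the partial sums of such a sequence. The martingales $2^{-N}e^{S_N/2}$ and $2^Ne^{-S_N}$ show that $N/2-\ell\le S_N\le2N+\ell$ for all $N$, except with probability $2e^{-\ell/2}$. We take a union bound over $i$.

Since $t_{g-1}(k)\ge t_{g-1}(i)$ for $k\ge i$, convexity gives

$$\mathcal E_{g,i}\ge\sum_{k\ge i}\Big[\big(t_g(i)-a_k\big)^+-\big(t_{g-1}(i)-a_k\big)^+\Big].$$

Summing over $g$ yields Eq. (2). Since $\Delta_g(1)\le\Delta_g(k)$, we also have $\mathcal E_{g,1}\le A_G\Delta_g(1)$ for $g\le G$. Summing from $g=2$ yields Eq. (3). ∎

### C. Number of outlets

For an interval $I$ of indices, put

$$A(I,t)=\#\{k\in I:a_k\le t\},\qquad B(I,t)=\#\{k\in I:T_{\gamma_k}\le t\}.$$

Let $\mathcal N_I(r)$ be the number of grid boxes met by the corresponding stretch of $\gamma$.

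**Lemma 6.** *On the event of Lemma 3, for all $I$, $t$ and powers of two $r\le L$,*

$$A(I,t)\preceq\big[\mathcal N_I(r)+B(I,t)\big]\,q(r).\tag{4}$$

*Proof.* Let $Z$ consist of the two ends of the stretch and its $t$-closed sites. Suppose that $k\in I$, that $a_k\le t$, and that $\gamma_k$ is farther than $d$ from $Z$. Following $\gamma$ in both directions gives two $t$-open arms from $\gamma_k$ to distance $d$.

These arms cannot be joined by a $t$-open path avoiding $\gamma_k$. Otherwise, follow that path from the backward arm until it first meets a later site of $\gamma$ or the boundary. The portion after its last visit to an earlier site of $\gamma$ gives a $t$-open bypass, contradicting $a_k\le t$. By planar duality, $\gamma_k$ has four alternating arms to distance $d$.

By Lemma 3(c), the sites farther than $r$ from $Z$ contribute $\preceq\mathcal N_I(r)q(r)$. For each power of two $d<r$, the sites at distance in $(d,2d]$ from $Z$ lie in $O(|Z|)$ boxes of side $d$. By (K1) they contribute $\preceq|Z|q(r)$. There are $O(\ln L)$ such scales, and $O(|Z|)$ sites remain within distance one of $Z$. ∎

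The next lemma is the key estimate.

**Lemma 7.** *With overwhelming probability, for all $G\ge1$ and powers of two $r\le L$,*

$$V_G\preceq G,\qquad A_G\preceq\big[\mathcal N(r)+G\big]q(r).\tag{5}$$

*Proof.* Choose deterministic levels $0=u_0<\dots<u_N=t_c+1$, one of which is $t_c$, such that

$$u_{j+1}-u_j\le\ell^{-\kappa}w(u_j).$$

The constant $\kappa\ge1$ is fixed below. We can take $N\preceq1$. Put $u_{N+1}=\infty$.

A sum of independent indicators with mean at most $\mu$ exceeds $2\mu+\ell$ with probability at most $2^{-\ell}$. By Lemma 1, the following therefore hold with overwhelming probability for all intervals $J$ and all $j$, with $j<N$ in the second line:

$$B(J,u_j)\le2\sum_{k\in J}(u_j-a_k)^++\ell,\tag{6}$$

$$B(J,u_{j+1})-B(J,u_j)\le2(u_{j+1}-u_j)A(J,u_{j+1})+\ell.\tag{7}$$

Partition the path into the intervals $I_j=\{k:u_j\le t_G(k)<u_{j+1}\}$. We claim that

$$B(I_j,u_{j+1})\preceq G.\tag{8}$$

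Write $t=u_j$ and $t'=u_{j+1}$. Equation (6), together with Eq. (2) at $i=\min I_j$, gives $B(I_j,t)\le4G+3\ell$. Removing these $t$-closed sites cuts $I_j$ into $\preceq G$ intervals $J$ of $t$-open sites.

Each of these stretches has diameter $O(\ell\xi(t))$. For $t\ge t_c$ this is Lemma 3(a). For $t<t_c$ it follows from (E), because $t_1(k)<t'\le t_c$ on $I_j$ and $\xi(t')\asymp\xi(t)$.

If $j=N$, then $\xi(t)\asymp1$, so $|J|\preceq1$ and Eq. (8) follows. If $j<N$, apply Eq. (4) at a scale comparable to $\xi(t)$. By (K2),

$$A(J,t')\le\ell^{C}\,\frac{1+B(J,t')}{w(t)},$$

where $C$ does not depend on $\kappa$. Since $B(J,t)=0$, Eq. (7) becomes

$$B(J,t')\le2\ell^{C-\kappa}\big[1+B(J,t')\big]+\ell.$$

Taking $\kappa=C+1$ gives $B(J,t')\le3\ell$, which proves Eq. (8).

Every marked site in $I_j$ is counted by $B(I_j,u_{j+1})$, so $V_G\preceq G$. Finally, $A_G\le\sum_jA(I_j,u_{j+1})$. For $j<N$ we bound the summand by Eqs. (4) and (8). For $j=N$ it equals $|I_N|=B(I_N,\infty)\preceq G$. ∎

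## V. Cluster Mass

### A. Proof of Theorem 2

We work on the events of Sec. IV. Let $G\asymp\mathcal N(r)$.

*Upper bound.* Removing the marked sites from $C_G$ leaves at most $6V_G\preceq G$ components. Each lies in one first-generation pond, say of level $s$. Every level in generation $g$ is at least $\Delta_g(1)$, so all lifetimes in this component exceed $s+D_G$.

If $s\le t_c-D_G/2$, put $t=s$ and use (E). Otherwise put $t=t_c+D_G/2$ and use Lemma 3(a). In both cases the component is $t$-open, has diameter at most $\ell\xi(t)$, and $|t-t_c|\ge D_G/2$. By Lemma 3(b), its mass is $\preceq m(\xi(t))$.

If $G\ge5\ell$, Eqs. (3) and (5) give $D_G\succeq1/q(r)$. Then $\xi(t)\preceq r$ by (K1) and (K2). If $G<5\ell$, the same conclusion follows from $\mathcal N(r)\ge L/r$ and $\xi(t)\le L$. Hence $M_G\preceq G\,m(r)$.

*Lower bound.* The path is connected and has diameter at least $L$. It therefore meets at least $cK$ boxes of side $r/K$ within distance $r$ of each box of side $r$ that it visits. For powers of two $K\le r$, this gives

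$$\mathcal N(r/K)\ge cK\mathcal N(r).$$

Since $V_G\preceq\mathcal N(r)$, we can choose $K\preceq1$ so that $cK\mathcal N(r)\ge50V_G$. Put $r'=r/K$. If $r'<\ell^2$, then $m(r)\preceq1$ and the bound $M_G\ge\mathcal N(r)$ suffices.

Otherwise, at least half of the $\mathcal N(r')$ visited boxes are farther than $r'$ from all marked sites. From each such box, an unmarked stretch of $\gamma$ runs to distance $r'$. This stretch is open at the level of its common clock, and by Lemma 4 its whole open cluster lies in $C_G$.

By Lemma 3(d), this cluster has $\succeq m(r')$ sites within distance $2r'$ of the box. These neighborhoods have bounded overlap, so

$$M_G\succeq\mathcal N(r')\,m(r')\succeq G\,m(r).$$

This proves Eq. (1).

*Saturation.* With overwhelming probability, all lifetimes in $\Lambda_L$ are below $\ell$. A site of $C_G$ off $\gamma$ has lifetime above $D_G$. Since $A_G\le n$, Eq. (3) gives $G_s\le2\ell(n+1)+2$.

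Conversely, write Eq. (5) as $V_G\le\ell^CG$. If $G\le n\ell^{-C-5}$, some unmarked stretch has at least $\ell^5-1$ sites, and hence diameter above $\ell^2$. By Lemmas 3(d) and 4, $C_G$ then contains a cycle, so $C_G\ne\gamma$. Hence $G_s\doteq n$. ∎

### B. Scaling exponents

On the triangular lattice, $m(r)=r^{91/48+o(1)}$ [12]. We first give consequences that require no assumption about the optimal path.

**Corollary 1.** *There is $c>0$ such that, with probability tending to one, for all $1\le G\le L$,*

$$G\,m(L/G)\preceq M_G\preceq m(L)\,G^{-c}.\tag{9}$$

*On the triangular lattice,*

$$L^{91/48-o(1)}G^{-43/48}\le M_G\le L^{91/48+o(1)}G^{-5/86}.$$

*On both lattices, $M_G=m(L)L^{o(1)}$ whenever $G=L^{o(1)}$.*

*Proof.* The lower bounds follow from Eq. (1) and $\mathcal N(r)\ge L/r$.

For the upper bounds, consider a box of side $r$ at distance $d$ from the nearer of the center and the boundary. If $d\ge\ell^2r$, choose $t<t_c$ with $\xi(t)\asymp d/\ell$ and $\ell\xi(t)\le d/4$. By (E), all $t$-closed sites of $\gamma$ lie within distance $d/4$ of the center.

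If $\gamma$ meets the box, two disjoint $t$-open arms therefore run from it to distance $d/2$. By (K3) and the van den Berg–Kesten inequality [13], these arms have probability $\preceq[\pi_1(d)/\pi_1(r)]^2$.

There are $O(Ld/r^2)$ boxes in each dyadic range of $d$, and $\preceq L/r$ boxes with $d<\ell^2r$. Sum over the boxes using the standard bound $\pi_1(b)/\pi_1(a)\ge c\sqrt{a/b}$ for $a\le b$ [11,13]. Markov's inequality then shows that, with probability tending to one, for all powers of two $r\le L$,

$$\mathcal N(r)\preceq(L/r)^2\big[\pi_1(L)/\pi_1(r)\big]^2.$$

For $G\asymp\mathcal N(r)$, Eq. (1) gives $M_G\preceq m(L)\pi_1(L)/\pi_1(r)$. Now $G\le C(L/r)^2$, and RSW gives $\pi_1(L)/\pi_1(r)\le C(r/L)^{c}$. This proves Eq. (9).

On the triangular lattice, use instead $G\le L^{o(1)}(L/r)^{43/24}$ and $\pi_1(L)/\pi_1(r)=L^{o(1)}(r/L)^{5/48}$. The last statement follows from Eq. (9) and (K1). ∎

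Thus the mass does decay polynomially in $G$, but no fixed number of generations changes the fractal dimension. The exact exponents follow once the two limiting dimensions are given.

**Corollary 2.** *Suppose that $m(r)=r^{d_1+o(1)}$. Suppose also that the optimal path has box dimension $d_{opt}$, meaning that $\mathcal N(r)=(L/r)^{d_{opt}}L^{o(1)}$ uniformly in $r$, with probability tending to one. Then, with probability tending to one, $G_s=L^{z+o(1)}$ and*

$$M_G=L^{d_1+o(1)}G^{-\beta}\quad(1\le G\le n),\qquad \beta=\frac{d_1}{d_{opt}}-1,\qquad z=d_{opt}.\tag{10}$$

*Proof.* In Eq. (1), $r=LG^{-1/d_{opt}}L^{o(1)}$. Also $n=\mathcal N(1)=L^{d_{opt}+o(1)}$. ∎

The scaling form proposed in Ref. [3] gives one relation between $\beta$ and $z$, which in our sign convention reads $z\beta=d_1-d_{opt}$. Equation (10) determines both exponents. With $d_1=91/48$ and the measured final dimension $1.217$, it gives $\beta\approx0.558$ and $z\approx1.217$. The fitted values were $0.6$ and $1.13$.

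Equation (10) also accounts for the intermediate dimensions reported there. At fixed $G$, the slope of $\ln M_G$ against $\ln L$ crosses over from $d_{opt}$ to $d_1$ near $L=G^{1/d_{opt}}$. For the generations $G=100$, $500$ and $3000$ used in Ref. [3], this length is about $44$, $165$ and $720$. These values are comparable to the simulated sizes.

## VI. Conclusions

The final state of multiple invasion is exactly the strong-disorder optimal path, on every finite graph. In two dimensions, the mass at every generation is determined, up to logarithmic factors, by the box counts of that path. The number of generations needed to reach the path equals its length to the same accuracy. The change of fractal dimension is thus a crossover that requires $G$ to grow as a power of $L$.

Theorems 1 and 2 and Corollary 1 are unconditional. Corollary 2 assumes the existence of $d_{opt}$ and, on the square lattice, of $d_1$, neither of which is proved here. We have not treated the avalanche distribution or the case $p^*<1$.

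## Appendix: Proof of Lemma 3

We show that, for fixed $t$, each statement fails with probability at most $L^Ce^{-c\ell}$. This suffices for all $t$ at once. Indeed, except with probability $O(L^{-\lambda})$, the lifetimes in $\Lambda_{4L}$ are below $\ell$ and more than $L^{-\lambda-5}$ apart. Every configuration then occurs at a nearby level of a grid of mesh $L^{-\lambda-6}$. Passing to that level changes $\xi$ by a bounded factor, which the estimates below tolerate.

Part (a) follows from (K4) and a union bound.

*Parts (b) and (c).* We use a simplified form of Kiss's merging argument [14]. Let $j\in\{1,4\}$, $\pi=\pi_j$ and $r\le\xi(t)$. Let $X$ count the sites in a box of side $r$ that have $j$ arms to distance $r$.

Given $k$ distinct sites in the box, build their minimal spanning tree by repeatedly merging the two nearest groups. This creates $2k-1$ groups $S$. Let $b_S$ be the length of the edge that creates $S$, with $b_S=1$ for singletons. Let $d_S$ be the length of the edge that absorbs $S$, with $d_S=r$ for the last group. Then $S$ has diameter at most $kb_S$ and lies at distance at least $d_S$ from the other points.

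Around one point of each group, draw the annulus of radii $2kb_S$ and $d_S/3$. These annuli are disjoint, and each nonempty one must be crossed by $j$ arms. By (K1) and (K3), this has probability at most $Ck^2\pi(d_S)/\pi(b_S)$. If the annulus is empty, that expression is at least one.

Each tree edge $e$ absorbs two groups and creates one. The probability that all $k$ sites have their arms is therefore at most

$$(Ck^2)^{2k}\,\pi(r)\prod_e\pi(|e|).$$

There are at most $k^k$ labeled trees, and (K1) gives $\sum_{0<|y|\le r}\pi(|y|)\le Cr^2\pi(r)$. Hence

$$\mathbb E\big[X(X-1)\cdots(X-k+1)\big]\le\big(Ck^5r^2\pi(r)\big)^k.\tag{11}$$

Taking $k=\lceil\ell\rceil$ shows that $X\preceq r^2\pi(r)$ except with probability $e^{-\ell}$.

This proves (c) for $r\le\xi(t)$. For $\xi(t)<r\le2\ell\xi(t)$, subdivide the box into $O(\ell^2)$ boxes of side $\xi(t)$. For larger $r$, part (a) excludes four arms.

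For (b), every site of a connected open set of diameter $\rho$ has an open arm to distance $\rho/2$. Cover the set by $O(\ell^2)$ boxes of side $\min\{\rho/2,\xi(t)\}$ and apply the bound with $j=1$.

*Part (d).* Put $h=\lfloor r/(100\ell)\rfloor$. By (a), we may assume that $t\le t_c$ or $100h\le\xi(t)$. Up to symmetry, the given path contains a left-right crossing of the rectangle $x+[0,r]\times[-r,r]$.

Let $\sigma_1$ be the lowest open crossing, $\sigma_2$ the lowest one strictly above it, and so on. There are at most $2r+1$ of these, and every open crossing meets one of them. Condition on one such crossing $\sigma$. The sites above it remain independent and unconditioned.

Choose $\lceil\ell\rceil$ vertical strips of width $h$, at distance at least $20h$ from each other and from the sides of the rectangle. In each strip, let $y$ be a highest site of $\sigma$. Let $Q$ be the part of the strip between heights $h$ and $5h$ above $y$. Resample all sites that are not above $\sigma$, and consider the event that both of the following occur:

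1. An open circuit surrounds $y$ at distance between $3h$ and $4h$.
2. A connected open subset of $Q$ crosses $Q$ vertically, contains a cycle, and has at least $c\,m(h)$ sites.

This increasing event has probability bounded below. By monotonicity it suffices to treat $t\ge t_c$. By (K3) and Eq. (11) with $k=2$, with probability bounded below a central box of $Q$ of side $h/10$ contains $c\,m(h)$ sites with open arms to distance $h/3$. The RSW and Harris inequalities then supply a circuit joining these arms, a vertical crossing through that circuit, and the circuit in item 1.

The events for different strips are independent, so at least one occurs except with probability $e^{-c\ell}$. Follow its circuit around $y$ from the vertical crossing until it first meets $\sigma$. This arc and $Q$ lie above $\sigma$, so the resampling did not affect them. In the original configuration, $\sigma$ is therefore attached to a cycle and to $c\,m(h)\succeq m(r)$ sites within distance $2r$ of $x$. A union bound over $x$, $r$ and the crossings completes the proof. ∎
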